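# Prefix-Sorting Deterministic Finite Automata in $O(m\,\mathrm{polyloglog}\,n)$ Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Prefix-sorting turns a deterministic finite automaton (DFA) into a pattern matching index, much as suffix sorting does for a text. Kim, Olivares and Prezza [CPM 2023] reduced this task to sorting the co-lexicographic infima and suprema of the languages that reach the states. For $n$ states and $m$ transitions, the best published bounds are $O(m\log n)$ and $O(m+n^2)$, whereas strings and trees can be sorted in linear time.

We give a Las Vegas algorithm that prefix-sorts every DFA in $O(m(\log\log n)^{O(1)})$ expected time, an exponential improvement of the overhead per transition. The algorithm also returns a smallest chain partition of the co-lexicographic order. Its main component finds the few ties that break at a given moment without inspecting the others, by group testing along random walks.

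## 1 Introduction

This paper concerns the time needed to sort the states of a DFA by the words that reach them. The motivation is indexing. When the prefixes of a text are arranged in co-lexicographic (co-lex) order, those ending with a given pattern are consecutive. The same principle applies to labeled trees [9] and to Wheeler graphs [10], whose states can be totally ordered. Cotumaccio and Prezza [6] (see also [5]) extended it to all automata by allowing partial orders. A DFA $\mathcal A$ has a canonical partial order $<_{\mathcal A}$, and a partition of its states into $p$ chains yields a compressed index that spends $O(p^2)$ time per pattern character, up to polylogarithmic factors. Building the index calls for a smallest such partition.

Strings and trees can be sorted in linear time [8, 9]. For a DFA with $n$ states and $m$ transitions, the first algorithm took $O(m^2+n^{5/2})$ time [6]. Kim, Olivares and Prezza [14] showed that it suffices to sort two strings per state, the infimum and the supremum of the words reaching it. They obtained $O(mn)$ and $O(n^2\log n)$ time, and $O(m\log n)$ time on acyclic DFAs. Becker et al. [2] reached $O(m\log n)$ on all DFAs by adapting the partition refinement of Paige and Tarjan [16]. Cotumaccio [4] gave a recursive $O(m+n^2)$-time algorithm and asked whether $O(m)$ is possible.

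What distinguishes a DFA from a tree is that each state must choose among its predecessors. Two predecessors can remain tied for a long time, and we do not know in advance when the tie will break. Both recursion and partition refinement may revisit such a tie logarithmically many times.

### 1.1 Our results

We compute and sort the infimum and supremum strings of any DFA, and find a smallest chain partition of $<_{\mathcal A}$, in expected time

$$O\big(m+(m-n+1)(\log\log n)^{O(1)}\big).$$

The output is always correct. To our knowledge, this is the first $o(m\log n)$ bound that holds for all DFAs, and it is new also for acyclic ones. It is within a $(\log\log n)^{O(1)}$ factor of optimal. It does not fully answer Cotumaccio's question: $O(m)$ time for all DFAs remains open. The constants and the exponent are large, and we have not optimized them.

Section 3 reduces sorting to $O(\log n)$ adaptive evaluations of one shallow circuit of minimum gates with few inputs. A gate needs attention only in the evaluation in which its two arguments first differ. The task is therefore to find these gates without scanning the circuit.

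Section 4 solves the analogous problem for a graph of high average degree whose vertices are repeatedly recolored. We cover the edges by long random walks and compare the colors at the two ends of each walk. A walk may leave a color and return to it, which hides the edges where it did so, and most of the work lies in recovering all hidden edges. Section 5 turns the circuit into a few such graphs and completes the algorithm.

Several ingredients have predecessors. The shrinking step of Section 3.2 follows the recursive approach of [4], with the string types of Ko and Aluru [15] and the letter pairing of recompression [13]. Random walks serve as tests in graph-constrained group testing [3] and in compressive sensing over graphs [17], which bound the number of tests on rapidly mixing graphs. Here the graph is arbitrary and changing, and the running time is what matters. We also use product codes [7], star contraction [1], Euler tour trees [12], and grammar balancing [11].

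## 2 Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words and access to random integers. The alphabet $\Sigma$ consists of polynomially bounded integers. Logarithms are in base 2, and $n$ exceeds a sufficiently large constant.

Let $\mathcal A=(Q,\Sigma,\delta,s,F)$ be a DFA with $n$ states and $m$ transitions. We adopt the conventions of [14]. All states are reachable, no transition enters $s$, and all transitions entering a state $u$ carry the same letter $\lambda(u)$. In particular, $m\le n^2$. We set $\lambda(s)=\#$, a symbol smaller than every letter.

Let $I_u$ be the set of words leading from $s$ to $u$. Co-lex order compares finite or left-infinite strings from right to left, with a proper suffix counting as smaller. The greatest lower bound and the least upper bound of $I_u$ in this order are $\inf I_u$ and $\sup I_u$. We write $u<_{\mathcal A}v$ if every word of $I_u$ is smaller than every word of $I_v$.

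We use two published results.

**Lemma 1** ([14, Section 3]). *For distinct states $u,v$, we have $u<_{\mathcal A}v$ if and only if $\sup I_u\le\inf I_v$. From the joint ranks of all infimum and supremum strings, a smallest chain partition of $<_{\mathcal A}$ can be computed in $O(n)$ time.*

A *straight-line program* is a grammar with one binary rule per nonterminal that derives a single string. Its depth is that of its derivation tree.

**Lemma 2** ([11]). *A straight-line program of size $g$ for a string of length $\ell$ can be converted in $O(g)$ time into one of size $O(g)$ and depth $O(\log\ell)$ for the same string.*

## 3 A reduction to the online evaluation of a circuit

We first restate the problem so that strings and choices are counted separately. We then reduce the number of strings without adding choices, and show that the remaining strings can be sorted with few evaluations of a fixed circuit.

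### 3.1 Systems of minimum strings

**Definition 3.** A *min-circuit* is a directed acyclic graph whose nodes are *inputs*, with no children, and *gates*, with two children. Its *depth* is the length of its longest path.

A *system* is a min-circuit with input set $V$, together with a label $\lambda(u)$ and a node $\mathrm{out}(u)$ for each $u\in V$. The *frontier* $\mathrm{Fr}(u)$ is the set of inputs reachable from $\mathrm{out}(u)$.

The system is *deterministic* if, for each label $a$ and input $v$, there is at most one pair consisting of an input $u$ labeled $a$ and a path from $\mathrm{out}(u)$ to $v$.

Let $f(u)$ be the lexicographically smallest infinite string $\lambda(u_0)\lambda(u_1)\cdots$ with $u_0=u$ and $u_{i+1}\in\mathrm{Fr}(u_i)$. These strings satisfy

$$f(u)=\lambda(u)\cdot\min_{v\in\mathrm{Fr}(u)}f(v).\tag{1}$$

By induction on the length of a prefix, (1) has no other solution. To *sort* a system is to compute the rank of each $f(u)$ among the distinct strings. Whenever we form new labels, we replace them by their ranks using radix sort.

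For a map $\rho$ from $V$ to an ordered set, let $\rho^*(x)$ be the minimum of $\rho$ over the inputs reachable from node $x$, and let $\rho^+(u)=\rho^*(\mathrm{out}(u))$. *Pruning by $\rho$* replaces every gate whose children differ in $\rho^*$ by the child with the smaller value. It takes linear time and leaves in $\mathrm{Fr}(u)$ exactly the inputs on which $\rho$ equals $\rho^+(u)$.

Call $\rho$ *faithful* if $f(u)\le f(v)$ implies $\rho(u)\le\rho(v)$, and $\rho(u)=\rho(v)$ implies $\lambda(u)=\lambda(v)$. For example, a nonempty prefix of $f$ of fixed length is faithful. Pruning by a faithful map preserves $f$ and determinism. If $\rho$ is faithful, then by (1) so is the lexicographically ordered pair $(\rho,\rho^+)$.

**Lemma 4.** *Consider a second system on $V'\subseteq V$, with labels $\lambda'$, frontiers $\mathrm{Fr}'$ and strings $f'$. Let $\pi(u)$ minimize $f$ over $\mathrm{Fr}'(u)$. Suppose that, whenever $u,v\in V'$ and $f(u)\le f(v)$, either $\lambda'(u)<\lambda'(v)$, or $\lambda'(u)=\lambda'(v)$ and $f(\pi(u))\le f(\pi(v))$. Then*

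$$f'(u)=\lambda'(u)\lambda'(\pi(u))\lambda'(\pi^2(u))\cdots,$$

*and $f(u)\le f(v)$ implies $f'(u)\le f'(v)$.*

*Proof.* Let $\hat f(u)$ be the right-hand side. Induction on the length of a prefix shows that $f(u)\le f(v)$ implies $\hat f(u)\le\hat f(v)$. Thus $\pi(u)$ also minimizes $\hat f$ over $\mathrm{Fr}'(u)$, and $\hat f$ solves (1) for the second system. ∎

If in addition $f'(u)$ determines $f(u)$, the two systems order $V'$ identically. This is the case when we only replace the labels by a faithful map. That replacement also preserves determinism.

### 3.2 Linear-time reduction of the number of inputs

**Lemma 5.** *Given a system with $N$ inputs and $g$ gates, we can construct in $O(N+g)$ expected time a system with at most $7N/8$ inputs and at most $g$ gates. It is deterministic if the original is. Once it is sorted, the original can be sorted in $O(N+g)$ time.*

*Proof.* **Removing runs.** Prune by $\lambda$. Call $u$ a *low stop* if $\lambda^+(u)<\lambda(u)$, and a *high stop* if $\lambda^+(u)>\lambda(u)$. Give the circuit edges length 0, and add an edge of length 1 from every input $u$ that is not a stop to $\mathrm{out}(u)$. With $a=\lambda(u)$, there are three cases.

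1. If $u$ reaches a low stop, then $f(u)$ starts with $a^\ell b$, where $b<a$ and $\ell-1$ is the shortest distance to a low stop. Assign $u$ the label $(a,0,\ell)$.
2. Otherwise, if $u$ reaches a cycle, then $f(u)=a^\omega$. Assign it $(a,1,0)$.
3. Otherwise $f(u)$ starts with $a^\ell b$, where $b>a$ and $\ell-1$ is the longest distance to a stop. Assign it $(a,2,-\ell)$.

A 0–1 breadth-first search and a topological sort compute these labels in linear time. They are faithful, so we adopt them. Call the inputs of case 2 *constant*. The label of an input now tells whether it is constant, and the first two letters of $f(u)$ differ for every other input.

**Skipping inputs.** Prune by the first two letters of $f$, and flip a coin for each label. An input $u$ is *skipped* if the first letter of $f(u)$ shows heads and the second shows tails. It is *kept* if it is neither skipped nor constant. At most $3N/4$ inputs are kept in expectation, so after $O(1)$ expected trials at most $7N/8$ are.

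After the pruning, the members of a frontier are all skipped, all kept, or all constant. The frontier of a skipped input contains no skipped input. We can therefore replace every skipped input $v$ by $\mathrm{out}(v)$ without creating a cycle.

The new system has the kept inputs, and $\lambda'(u)$ consists of the first three letters of $f(u)$. Say that $u$ has *jump* 2 if its frontier was skipped, and jump 1 otherwise. Its new frontier is entirely kept or entirely constant. In the latter case we *loop* $u$, by setting $\mathrm{out}(u)=u$. We delete the gates that are no longer reachable from the output of a kept input.

The label $\lambda'(u)$ determines the jump of $u$ and whether $u$ is looped. If $u$ is looped, the label determines $f(u)$. If $u$ is not looped and has jump $j$, then $f(u)$ consists of its first $j$ letters followed by the minimum of $f$ over the new frontier. Hence Lemma 4 applies, and $f'(u)$ determines $f(u)$.

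For determinism, take two paths to the same input from the outputs of equally labeled inputs. The looped case and jump 1 are immediate. For jump 2, the paths pass through equally labeled skipped inputs. Their second parts therefore coincide, and then so do their first parts.

**Recovering the order.** Sort all original inputs by the first two letters of $f$. These letters tell whether an input is constant, kept or skipped, and they determine $f(u)$ if $\mathrm{Fr}(u)$ is constant. Break the remaining ties by rank for kept inputs, and by the smallest rank in the frontier for skipped inputs. One circuit evaluation and a radix sort suffice. ∎

Applying the lemma until no inputs remain gives the following.

**Corollary 6.** *A system with $N$ inputs and $g$ gates can be sorted without error in $O(N+g\log(N+1))$ expected time.*

### 3.3 Sorting in $O(\log N)$ rounds

**Definition 7** (Online evaluation). We are given a min-circuit. Integer key assignments $\kappa_1,\dots,\kappa_R$ to its inputs are fixed in advance and revealed one per *round*. They are successive refinements: $\kappa_i(u)<\kappa_i(v)$ implies $\kappa_{i+1}(u)<\kappa_{i+1}(v)$. By the end of round $i$, every gate whose children differ in $\kappa_i^*$ must be marked *resolved*, with the smaller child recorded as its *winner*. The other gates are *live*.

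Because the keys are refinements, a resolved gate stays resolved and keeps its winner.

**Lemma 8.** *A deterministic system with $N$ inputs and depth $D$ can be sorted using $\lceil\log N\rceil$ rounds of online evaluation of its circuit, with $O(N(D+\log N))$ additional expected time per round.*

*Proof.* Call a set of inputs *uniform* if $f$ is constant on it. Starting from $\rho_0=\lambda$, we compute faithful maps $\rho_i$, each refining the previous one, such that every class of $\rho_i$ with more than $N/2^i$ members is uniform. For $i=\lceil\log N\rceil$, this sorts the system.

Submit $\rho_i$ as the next key assignment, and put $z=N/2^i$. By following only the winner at each resolved gate, we can navigate the circuit pruned by $\rho_i$. We obtain $\rho_i^+(u)$ in $O(D)$ time. By determinism, we can also list the pruned frontier of $u$ in $O(D)$ time per member.

Let $\sigma=(\rho_i,\rho_i^+)$. The members of a class $X$ of $\sigma$ have disjoint pruned frontiers, all within one class of $\rho_i$, the *target* of $X$. Call $X$ *big* if $|X|>z/2$ and its target has at most $z$ members. The frontiers of a big class have total size less than $2|X|$, so those of all big classes can be listed in $O(ND)$ time.

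Form an auxiliary system with labels $\sigma$. Members of big classes receive their pruned frontiers, and every other input $u$ receives the frontier $\{u\}$. This system needs fewer than $2N$ gates. Sort it by Corollary 6, and let $\rho_{i+1}$ be the resulting ranks. By Lemma 4, $\rho_{i+1}$ is faithful and refines $\sigma$. It does not depend on our random choices.

Let $Y$ be a class of $\rho_{i+1}$ with $|Y|>z/2$. With $\pi$ as in Lemma 4, its members share the sequence $\sigma(u)\sigma(\pi(u))\cdots$. If all classes in this sequence are big, the sequence determines $f(u)$, and $Y$ is uniform.

Otherwise, let $Z$ be the first class that is not big, reached after $t\ge0$ applications of $\pi$. Since $\pi$ is injective on each big class, $|Z|\ge|Y|>z/2$. The target of $Z$ must then have more than $z$ members, so it is uniform. By (1), $Z$ is uniform too. The strings of $Y$ share their first $t$ letters and then continue with a string of $Z$. Hence $Y$ is uniform. ∎

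## 4 Reporting bichromatic edges

From now on $M$ is a sufficiently large size parameter, and

$$K=2^r,\qquad \log^2M\le K\le(\log M)^{O(1)},\qquad \Lambda=K^{r+3}.$$

We write $O^*(x)$ for $O(x\,r^{O(1)})$, and call a probability *negligible* if it is $M^{-\omega(1)}$.

A *monitor* stores a multigraph and receives a sequence of vertex colorings, which is independent of its random choices. It can query the color of a vertex in $O^*(1)$ time. For each coloring, it must report and delete all remaining *bichromatic* edges, those whose endpoints have different colors. Missing such an edge is an *error*.

We analyze the ideal execution, in which missed edges are supplied for free after each call. The real execution agrees with it up to the first error, and our time bounds apply up to that point. In the ideal execution, the graph present at each call is independent of the monitor's random choices.

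### 4.1 Walks and segments

Let the graph have $a$ vertices and $b$ edges, with $a,b\le M^{O(1)}$. Discard loops, and split the vertices into copies of degree at most $\Lambda/2$, which inherit their colors. This gives at most $a+4b/\Lambda$ vertices.

Put $\Delta=K^3$, and give each edge a uniformly random *type* in the grid $\{1,\dots,K\}^r$. A vertex meets at most $\Delta/2$ edges of each type in expectation. By a Chernoff bound, the probability that any such count exceeds $\Delta$ is negligible. If this happens, we start again.

An edge has a *port* at each endpoint, and the two ports are *mates*. Add dummy ports, each its own mate, until each vertex has exactly $\Delta$ ports of each type. These $\Delta$ ports form a *bundle*. The total number of ports is $P\le a\Lambda+4b$. To delete an edge, we make both its ports dummies.

A *family of walks* is defined as follows. Consider an axis-parallel line of the grid, with types $\tau_1,\dots,\tau_K$. For each vertex $v$ and each $i<K$, choose an independent uniform bijection from the bundle $(v,\tau_i)$ to the bundle $(v,\tau_{i+1})$. A walk starts at a port of type $\tau_1$, crosses to its mate, applies the bijection, crosses to the next mate, and so on, for $K$ crossings. We do this for every line, using independent bijections.

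There are $rP/K$ walks. Every edge lies on $2r$ of them: one in each direction for each of the $r$ lines through its type. Deletions change the walks but not the bijections.

Repeatedly halving a walk produces *segments*. A segment of *height* $j$ has $2^j$ crossings, for $0\le j\le r$. We store the bijections, their inverses, and links between the first and last port of every segment. This takes $O(rP)$ time and gives constant-time access to the halves and the parent of a segment. A deletion affects two segments per height on each of $r$ lines, so we repair the links bottom-up in $O(r^2)$ time.

A segment is *bichromatic* if its two ends have different colors. Such a segment contains a bichromatic edge. Conversely, a segment with exactly one bichromatic edge is bichromatic.

We build two independent families of walks.

### 4.2 The reporting algorithm

To *probe* a list of segments or ports with threshold $\theta$, sample $K/\theta$ entries with replacement. If at least $K/2$ samples are bichromatic, scan the whole list. A port counts as bichromatic if its edge is. Probing has two properties.

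- If at least a $\theta$ fraction of the entries are bichromatic, the list is scanned with probability at least $1-e^{-K/8}$, by a Chernoff bound. Otherwise we say that the probe *fails*.
- If $x$ entries are bichromatic, the expected number of scanned entries is at most $2x/\theta$, by Markov's inequality.

Fix a coloring with $t$ bichromatic edges. We proceed in three phases, deleting the edges found in a phase at its end.

**Phase 1: finding most edges.** Use the first family. The $\Delta$ segments of positive height that have the same line, the same range of positions and the same middle vertex form a *junction*. There are at most $rP/\Delta$ junctions.

Test every walk. For each junction, probe the list of its $2\Delta$ halves with threshold $\theta_1=1/(4r)$. Expand every bichromatic segment found by a test or scan: test both halves and recursively expand the bichromatic ones, never expanding a segment twice. Report the bichromatic edges reached.

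There are at most $2r(r+1)t$ bichromatic segments, and each is a half in at most one junction. The expected time is therefore $O^*(P/K+t)$.

We claim that a bichromatic edge $e$ is missed with probability at most $2/K$. Fix a line through its type and a direction, and let $S_0\subset\dots\subset S_r$ be the segments containing that crossing of $e$. Call a junction *light* if less than a $\theta_1$ fraction of its halves are bichromatic.

Condition on the bijections inside segments of height $j<r$. These determine $S_j$ and all halves of the junction of its parent. The sibling of $S_j$ is still uniform among $\Delta$ of those halves. Thus the probability that the junction is light and the sibling is bichromatic is at most $2\theta_1$.

With probability at least $1-2r\theta_1=1/2$, this happens for no $j$. In that case $S_0,S_1,\dots$ remain bichromatic until we reach either a whole walk or a half of a junction that is not light. Then $e$ is found, unless a probe fails. The $r$ lines are independent, so $e$ is missed with probability at most $2^{-r}$ plus a negligible term. This proves the claim.

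The set $U$ of remaining bichromatic edges therefore satisfies $\mathbb E|U|\le2t/K$. We can now afford $O^*(K)$ time for each of them.

**Phase 2: clearing crowded bundles.** Probe every bundle with threshold $\theta_2=1/(50rK)$, and report the bichromatic edges found by the scans. Sampling takes $O^*(P/K)$ time, and scanning takes $O^*(K|U|)$ expected time.

Let $W$ be the set of bichromatic edges still present. Unless a probe fails, every bundle has fewer than $\theta_2\Delta$ ports belonging to $W$. Both $W$ and the current graph are independent of the bijections of the second family.

**Phase 3: finding the rest.** Test every walk of the second family, and read all edges of each bichromatic walk. Whenever a new edge of $W$ is found, read all $2r$ walks through it. No walk is read twice, so this takes $O^*(P/K+K|W|)$ time.

Call two edges of $W$ *adjacent* if they lie on a common walk of the second family. Phase 3 finds every connected component of $W$ that meets a bichromatic walk. We show that, except with negligible probability, every component does.

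First, components are small. Explore from a fixed edge of $W$, revealing values of the bijections only as needed, and stop when $K$ edges of $W$ have been discovered. This reveals at most $2rK^2\le\Delta/2$ values. Each fresh value is uniform among at least $\Delta/2$ ports of one bundle, so it belongs to $W$ with conditional probability at most $2\theta_2$. A new edge can be discovered only through a fresh value. Hence the probability of discovering $K$ edges is at most

$$\binom{2rK^2}{K-1}(2\theta_2)^{K-1}\le(8e\,rK\theta_2)^{K-1}\le2^{-(K-1)}.$$

By a union bound, all components have fewer than $K=2^r$ edges, except with negligible probability.

Second, a nonempty subset of the grid that meets no axis-parallel line in exactly one point has at least $2^r$ points. Indeed, its last coordinate takes at least two values, and each nonempty slice has the same property in dimension $r-1$.

So, for each component, some line contains exactly one of the component's types. Take an edge of the component with this type, and a walk of that line through it. Any other edge of $W$ on the walk would belong to the component and have a different type on the same line, which is impossible. The walk has exactly one bichromatic edge, so it is bichromatic.

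We have proved:

**Lemma 9.** *A monitor for $a$ vertices and $b$ edges can be built in $O^*(b+a\Lambda)$ expected time. On a coloring with $t$ remaining bichromatic edges, it takes $O^*((b+a\Lambda)/K+t)$ expected time and errs with negligible probability.*

## 5 Evaluating the circuit and sorting the automaton

Consider an instance of Definition 7 with at most $M$ gates, at most $M/K$ inputs, depth $D$, and $RD\le K$. We view each live gate as an edge between its children. Lemma 9 is efficient only at average degree about $\Lambda$ or more, so we first identify nodes whose values are known to agree. Some identifications rely on other gates, which we pass to a smaller structure of the same kind.

### 5.1 Steps, colors and blocks

The *layer* of a node is the length of its longest path to an input. Each gate has a *pointer*, to its winner if it is resolved and to its first child otherwise. The pointers form a forest rooted at the inputs.

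Round $i$ consists of *steps* $d=1,\dots,D$. During a step, the *color* of a node is the key $\kappa_i$ of its root. A live gate of layer $d$ is *cut* in step $d$ if its children have different colors. The step must find these gates. It then resolves them and updates their pointers, in order of gate index.

By induction, at the start of step $d$ every node $x$ of layer below $d$ has color $\kappa_i^*(x)$. Thus the steps solve Definition 7. Moreover, both children of any live gate of layer below $d$ have the same color. In the ideal execution, all colors and resolutions are independent of our random choices.

We store each tree of the forest as its sequence of parentheses. The sequence is a linked list of *chunks* of at most $2K$ symbols, each held in a balanced search tree. Changing a pointer moves one contiguous subsequence, which requires at most three chunk splits and $O(1)$ list operations.

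At the end of a step, we traverse the lists, merge adjacent chunks whenever their total size is at most $2K$, and label each chunk with its root. This leaves $O(M/K)$ chunks. The cost is $O^*(M/K)$ per step plus $O^*(1)$ per resolved gate. A color query takes $O(\log K)$ time.

Let $T$ be a set of live gates, and let $y_0=2^{11}$. Each gate of $T$ has two *ends*, located at the opening parentheses of its children. Within each chunk, sort the ends by position and divide them into consecutive *blocks* of $2y_0^3$ ends, the last possibly smaller. With

$$b=|T|+y_0^3\cdot(\text{number of chunks})=|T|+O(M/K),$$

there are at most $b/y_0^3$ blocks.

The color of a block is that of the node at its first end. A block *breaks* when a split separates two of its ends. An unbroken block lies in a single chunk, so all its ends have its color.

A split breaks at most one previously unbroken block of $T$. To find it, we mark the first and last positions of unbroken blocks in the search trees, and keep subtree counts of the marks. We will have $r$ sets of blocks at a time, so each operation still takes $O^*(1)$ time.

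### 5.2 Guard structures

A *guard structure* on $T$ contracts the blocks in stages. Initially the *vertices* are the blocks, and all gates of $T$ are *active*. The *image* of a gate is the edge joining the blocks of its two ends. Some gates will *retire*, and some of those become *guards*.

Put $y_{k+1}=\lfloor y_k^{4/3}\rfloor$, and let $h$ be the first index with $y_h^3\ge D\Lambda$. Since $\log(D\Lambda)=O(r^2)$, we have $h=O(\log r)$ and $5^h=r^{O(1)}$. Stage $k=0,\dots,h-1$, with $y=y_k$, does the following.

1. Retire the gates whose images are loops. While eight active gates have the same image, retire all eight. One of lowest layer becomes a guard, and the other seven *depend* on it.
2. Make each vertex a *center*, independently with probability $1/y$.
3. At each vertex, sort the incident active gates by layer and divide them into groups of $y^2$, the last possibly smaller. A group is *served* if it is not the first and at least $y/2$ gates of the preceding group have a center as their other endpoint. In that case, choose one of those gates uniformly as the group's *anchor*.
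4. All anchors, and all gates in unserved groups, become guards and retire.
5. Each gate still active belongs to two served groups, and now *depends* on both anchors. Move each endpoint of its image along the corresponding anchor to a center. The centers are the vertices of the next stage.

Finally, for each layer, build a monitor on the images of the active gates of that layer.

A gate depends only on guards whose layer is at most its own. For $X\subseteq T$, let $\mathrm{cl}(X)$ consist of $X$ and all gates that depend on a member of $X$, directly or transitively.

**Lemma 10.** *The construction takes $O^*(|T|+M/K)$ expected time and produces at most $|T|/4+O(M/K)$ guards in expectation. For each fixed $X\subseteq T$, we have $\mathbb E|\mathrm{cl}(X)|\le8\cdot5^h|X|$.*

*Proof.* Let $a_k$ be the number of vertices after $k$ stages. Since $y_{k+1}^3\le y_k^4$, induction gives $\mathbb E a_k\le b/y_k^3$. Each stage takes $O(b+D)$ time by radix sorting. The monitors take $O^*(|T|+D\Lambda a_h+D)$ time together, and $\mathbb E[D\Lambda a_h]\le b$. This proves the time bound.

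Rule 1 creates at most $|T|/8$ guards over all stages, and leaves edge multiplicities at most 7. In a full group, the number of gates leading to centers therefore has mean $y$ and variance at most $7y$. By Chebyshev's inequality, the next group is unserved with probability at most $28/y$.

In expectation, a stage thus creates at most $2|T|/y^2$ anchors, at most $b/y$ guards in first groups, and at most $56|T|/y$ guards in other unserved groups. The sum is at most $59b/y$. Since $y_{k+1}\ge2y_k$, the total over all stages is at most $118b/y_0<b/8$. This proves the bound on guards.

Let $X_k$ be the closure of $X$ under the anchor dependencies of the first $k$ stages. An anchor retires when it is chosen and acquires no dependency in that stage or later. Hence $X_{k+1}$ adds to $X_k$ only gates that receive an anchor from $X_k$ in stage $k$.

A given gate is chosen as an anchor at a given endpoint with probability at most $(1/y)(2/y)$: its other endpoint must be a center, and it is then one of at least $y/2$ candidates. It gains at most $y^2$ dependents there. Counting both endpoints gives $\mathbb E|X_{k+1}|\le5\,\mathbb E|X_k|$. Finally, gates made dependent by rule 1 have no dependents themselves, so rule 1 contributes a factor of at most 8. ∎

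As the evaluation proceeds, a gate of $T$ becomes a *seed* when it is found to be cut or when a block containing one of its ends breaks. The gates in the closure of the seeds are *damaged*. We maintain them by searching along dependencies. Each dependency is traversed at most once, and we charge this to the construction.

Each resolved gate creates $O(1)$ seeds. Given $T$, the seeds are independent of the random choices made in the stages. By Lemma 10, any fixed period in which $x$ gates are resolved therefore damages $O^*(x)$ gates in expectation.

In step $d$, we call only the monitor of layer $d$, using the current colors of the blocks.

**Lemma 11.** *Every gate reported by this monitor is damaged by the end of the step. Conversely, suppose that $e\in T$ is cut in the step, is not a guard, and was undamaged when the step began. Then $e$ is reported, or it depends transitively on a guard cut in this step.*

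*Proof.* Call a gate of $T$ *clean* if its layer is at most $d$, it was undamaged when the step began, and it does not depend transitively on a gate cut in this step. If a clean gate depends on $e'$, then $e'$ is clean, live and not cut. The children of $e'$ therefore have the same color.

We claim that, in each successive image of a clean gate, the endpoints have the colors of the corresponding children. This holds initially because its blocks are unbroken. An endpoint moves only along the image of an anchor, whose two endpoints have the same color by induction on the stages. The claim follows.

Consequently, a clean gate is cut exactly when its last image is bichromatic. A reported gate is thus either cut or not clean, and in both cases it is damaged by the end of the step.

Now let $e$ be as in the statement, and suppose it is clean. Its image is bichromatic, so it did not retire as a loop or as a dependent under rule 1. Since it is not a guard, it was placed in the monitor. It was not reported earlier, because it was undamaged. Hence it is reported now. ∎

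### 5.3 $O(M\,\mathrm{polyloglog}\,M)$-time online evaluation

We maintain sets $T_0,\dots,T_r$ of live gates and guard structures $G_0,\dots,G_{r-1}$. The set $T_0$ contains all live gates. Building $G_j$ means constructing it on the current $T_j$ with fresh randomness and setting $T_{j+1}$ to its guards. Initially we build all structures in order.

A live gate that becomes damaged in $G_j$ is inserted into $T_{j+1},\dots,T_r$. Resolved gates are removed from all sets. Step $d$ proceeds as follows, where to *examine* a gate is to compare the colors of its children.

1. Examine the gates of layer $d$ in $T_r$, and the live gates reported by the monitors of layer $d$ in all structures.
2. Whenever a gate is found to be cut, propagate the damage in every structure containing it. Examine each newly damaged live gate of layer $d$, and continue until none remains.
3. Resolve the cut gates. Update the forest, the blocks, the damage and the sets.
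4. If, for some $j$, at least $M/2^j$ gates have been resolved since $G_j$ was built, take the smallest such $j$ and rebuild $G_j,\dots,G_{r-1}$ in order.

**Correctness.** At the start of a step, every gate of $T_j\setminus T_{j+1}$ is an undamaged member of $G_j$ and is not one of its guards. Also, every live guard of $G_j$ belongs to $T_{j+1}$.

We show by downward induction on $j$ that all cut gates of $T_j$ are found. Those of $T_r$ are examined directly. By Lemma 11, a cut gate of $T_j\setminus T_{j+1}$ is either reported or depends transitively on a cut guard. That guard is in $T_{j+1}$ and is found by induction, after which the gate becomes damaged and is examined.

There are at most $rK$ monitor calls, so the probability of any error is negligible.

**Sizes of the sets.** In the ideal execution, the rebuilding times are fixed in advance. Let $t_j$ be the maximum of $\mathbb E|T_j|$ over the starts of all steps.

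The set $T_{j+1}$ contains only guards of $G_j$ and gates damaged in $G_0,\dots,G_j$ since $G_j$ was built. Fewer than $M/2^j$ gates were resolved during that period. Lemma 10 and $K\ge2^j$ give

$$t_{j+1}\le t_j/4+O(r\,5^hM/2^j).$$

Since $t_0\le M$, induction yields $t_j=O^*(M/2^j)$. In particular, $t_r=O^*(M/K)$.

**Running time.** The threshold of level $j$ triggers at most $2^j$ rebuilds. Thus $G_j$ is built at most $2^{j+1}$ times, each in $O^*(M/2^j)$ expected time. All constructions together cost $O^*(M)$.

Each step spends $O^*(M/K)$ expected time on the chunks, on $T_r$, and on the part of the monitors' cost that does not depend on their reports. There are at most $K$ steps, so this also totals $O^*(M)$.

The remaining work is $O^*(1)$ per resolved gate, per damage event and per report. A structure reports each gate at most once, and by Lemma 11 the reported gates are damaged. At most $M$ gates are resolved, so the expected number of damage events is $O^*(M)$.

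This establishes:

**Theorem 12.** *Let $K$ be a power of two with $\log^2M\le K\le(\log M)^{O(1)}$. Consider a min-circuit with at most $M$ gates, at most $M/K$ inputs and depth $D$. If $RD\le K$, then $R$ rounds of online evaluation can be performed with negligible error probability. The expected total time, counted up to the first error if there is one, is $O(M(\log\log M)^{O(1)})$.*

### 5.4 $O(m\,\mathrm{polyloglog}\,n)$-time algorithm for DFAs

As in [14], we represent the infimum strings by choosing one predecessor for each state, and likewise for the supremum strings.

**Lemma 13.** *A Las Vegas algorithm computes and jointly sorts the infimum and supremum strings of a DFA in $O(m+(m-n+1)(\log\log n)^{O(1)})$ expected time.*

*Proof.* **Forming the system.** Take $V=Q$ with the labels $\lambda$. For $u\ne s$, let $\mathrm{out}(u)$ be the root of a binary tree whose leaves are the predecessors of $u$. Set $\mathrm{out}(s)=s$. This system is deterministic and has $g=m-n+1$ gates.

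Write words backwards and pad finite ones with $\#^\omega$, so that co-lex order becomes lexicographic order. Every finite backward walk can be continued to $s$. The labels of infinite backward walks from $u$ are therefore exactly the padded words of $I_u$ and their limits. Hence $f(u)$ represents $\inf I_u$. Reversing the order of all labels gives $\sup I_u$ instead. We treat the two systems separately.

**Shrinking and balancing.** Let $K$ be the smallest power of two at least $\log^3n$, and put $M_0=g+\lceil n/\log n\rceil$. Apply Lemma 5 until the number $N$ of inputs is at most $M_0/K$. This requires $O(\log\log n)$ applications and $O(n+g\log\log n)$ expected time. If no inputs remain, we go directly to recovering the order.

Otherwise, read the remaining circuit as a grammar in which a gate concatenates its children. By determinism, $\mathrm{out}(u)$ derives a string listing each member of $\mathrm{Fr}(u)$ once. The concatenation of these $N$ strings has length at most $N^2$ and a straight-line program of size $O(g+N)$. Balance that program by Lemma 2.

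Each of the $N$ strings is a substring of the derived string. It is therefore a concatenation of $O(\log n)$ symbols of the balanced program, found by descending to its two ends. Join those symbols with new gates to define the new $\mathrm{out}(u)$. The outputs derive the same strings as before, so frontiers and determinism are preserved. The circuit now has depth $O(\log n)$ and $O(g+N\log n)=O(M_0)$ gates.

**Sorting.** Apply Lemma 8, using Theorem 12 with $M=\Theta(M_0)$. Its hypotheses hold because $N\le M/K$ and $RD=O(\log^2n)$. The expected time is

$$O^*(M)+O(N\log^2n)=O(n+g(\log\log n)^{O(1)}).$$

Undo the applications of Lemma 5 to obtain ranks for all states.

**Verification.** Abort an attempt if it exceeds four times its expected time bound. By Markov's inequality and Theorem 12, an attempt finishes without error with probability at least $3/4-o(1)$.

Given its ranks, choose for each $u$ a member $\pi(u)$ of its original frontier with minimum rank. Sort the system with frontiers $\{\pi(u)\}$. It has no gates, so Corollary 6 does this without error in $O(n)$ expected time. Then check in $O(m)$ time that each $\pi(u)$ minimizes the resulting strings over the original frontier of $u$.

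If the check succeeds, these strings solve (1), so they are the correct ones. An attempt without error always passes. We repeat until the check succeeds, which takes $O(1)$ attempts in expectation.

Finally, take the disjoint union of the two verified systems without gates, with the original order of the labels. Corollary 6 sorts it in $O(n)$ expected time and gives the joint ranks. ∎

Together with Lemma 1, this gives the main result.

**Theorem 14.** *Let $\mathcal A$ be a DFA with $n$ states and $m$ transitions, under the conventions of Section 2. A Las Vegas algorithm computes an $O(n)$-word representation of $<_{\mathcal A}$ and a smallest chain partition of this order in expected time*

$$O\big(m+(m-n+1)(\log\log n)^{O(1)}\big).$$
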